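\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\begin{document}
\title{Linear Syzygies of Double Rational Normal Curves:\\
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Manolache's theorem on double structures
with linear syzygies on a rational normal curve of degree $d$ in
$\PP^d\subset\PP^{d+e}$. One identity of Hilbert series yields the necessary
conditions and all the Betti numbers. The converse reduces to the fact that a
monomial in $s,t$ of degree at least $2d-1$ is divisible by $s^d$ or by $t^d$.
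The proof also corrects the statement. The conclusion $e=d$ holds for
arithmetically Cohen--Macaulay curves, but this property does not follow from
the linearity of the syzygies. Without it, the curves exist exactly for
$e\ge d$, and we determine them and their Betti numbers for every $e$.
\end{abstract}

\section{Introduction}

Let $X$ be a rational normal curve of degree $d$ which spans a linear subspace
$\PP^d$ of $\PP^{d+e}$. A double structure $Y$ on $X$ has an associated line
bundle $\cL=\sI_X/\sI_Y$. According to \cite[Theorem 1]{M}, the ideal of $Y$
can be generated by quadrics with only linear syzygies only if $e=d$ and
$\deg\cL=-1$. Such curves exist, and they have the Betti numbers of a rational
normal curve of degree $2d$. The proof in \cite{M} also describes all of them.

That proof is the only one we know. It starts from the minimal resolutions of
$X$ and of line bundles on $X$, transfers them to $\PP^{d+e}$, and compares
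them in long exact sequences. It obtains examples by filtering a multiple
hyperplane section of a Veronese surface, and it proves projective normality
by a separate argument. The proof below needs none of these steps. Its tools
are Hilbert series, the Koszul complex and the Auslander--Buchsbaum formula
(cf.\ \cite{E}), and it works in any characteristic.

One correction is necessary: \emph{read literally, the ``only if'' part of
\cite[Theorem 1]{M} is false}. The proof given there begins by asserting that
$Y$ must be arithmetically Cohen--Macaulay, and a double line on a smooth
quadric surface contradicts both this assertion and the conclusion $e=d$ (see
Example \ref{ex} and Remark \ref{gap}). We therefore classify the double
structures with linear syzygies without any additional hypothesis. The whole
of Manolache's statement is recovered as the arithmetically Cohen--Macaulay
case, in part (iii) of Theorem \ref{main}.

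The ingredients are known. The description of doublings is Ferrand's
\cite{F}; for rational normal curves it is developed in \cite{M} and
\cite{NOS}. The exact sequence (\ref{seq}) and the condition that $Y$ span the
ambient space already play a central role in \cite{M}. Reading the Betti
numbers of a linear resolution from the Hilbert series is classical (cf.\
\cite{HK}). Lemma \ref{koszul} is the easy half of the fact that regularity
can be computed over a Noether normalization (cf.\ \cite[Corollary 2.7]{CK});
for the cohomological approach to linear resolutions, which we do not need,
see \cite{EG} and \cite{EGHP}. The curves of Lemma \ref{exist} are split
ribbons in the sense of \cite{BE}, and we claim no novelty for them. The
resolutions of all double lines, the case $d=1$, are computed in \cite{NNS},
and those of many divisors on surface scrolls in \cite{LP}.

\section{Preliminaries}

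The ground field $k$ is algebraically closed, and $R$ denotes the homogeneous
coordinate ring of $\PP^n$. For a curve $Y\subset\PP^n$ we write $I_Y$ for its
saturated ideal and put $R(Y)=R/I_Y$. As in \cite{M}, we say that $Y$
\emph{has linear syzygies} if the minimal resolution of $R(Y)$ has the shape
\begin{equation}\label{res}
0\leftarrow R(Y)\leftarrow R\leftarrow R(-2)^{b_1}\leftarrow R(-3)^{b_2}
\leftarrow\dots\leftarrow R(-n-1)^{b_n}\leftarrow 0 .
\end{equation}
In particular $I_Y$ is then generated by quadrics. Since $I_Y$ is saturated,
$R(Y)$ has depth $1$ or $2$. By the Auslander--Buchsbaum formula the
resolution does stop at the $n$-th step, and $Y$ is arithmetically
Cohen--Macaulay if and only if $b_n=0$.

For a graded $R$-module $N$ and a list $\mathbf{z}$ of linear forms, let
$H_i(\mathbf{z};N)_j$ be the part of degree $j$ of the Koszul homology. If
$\mathbf{z}$ is a basis of $R_1$, this is $\Tor_i^R(N,k)_j$. For two forms
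$x,y$ it is the homology of
\[
0\leftarrow N_j\xleftarrow{\ (x\ \ y)\ }N_{j-1}\oplus N_{j-1}
\xleftarrow{\ \binom{-y}{x}\ }N_{j-2}\leftarrow 0 .
\]

\begin{lemma}\label{koszul}
Let $x,y$ be independent linear forms. If $H_i(x,y;N)_j=0$ whenever
$j\ge i+2$, then $\Tor_i^R(N,k)_j=0$ whenever $j\ge i+2$.
\end{lemma}
Proof. Adjoining a linear form $w$ to a list $\mathbf{z}$ replaces the Koszul
complex by the mapping cone of multiplication by $w$. This gives exact
sequences
\[
H_i(\mathbf{z};N)_j\to H_i(\mathbf{z},w;N)_j\to H_{i-1}(\mathbf{z};N)_{j-1},
\]
so the vanishing for $j\ge i+2$ passes from $\mathbf{z}$ to $(\mathbf{z},w)$.
Now extend $x,y$ to a basis of $R_1$. \qed

\section{Doubling a rational normal curve}

Let $d\ge1$, $e\ge0$ and $n=d+e$. Put $B=k[s,t]$ and choose coordinates
$R=k[x_0,\dots,x_d,y_0,\dots,y_{e-1}]$ in which $X$ is parametrized by
$x_i=s^{d-i}t^i$, $y_j=0$. Thus $R(X)=\bigoplus_{\ell\ge0}B_{d\ell}$, and
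$I_X$ contains exactly $e$ independent linear forms.

A \emph{double structure} on $X$ is a curve $Y\subset\PP^n$ of degree $2d$,
without embedded points, with $Y_{\rm red}=X$. The ideal $\cL=\sI_X/\sI_Y$ of
$\cO_Y$ has length one at the generic point and has no nonzero section with
finite support. Hence it is annihilated by $\sI_X$ and is torsion free of rank
one on $X\cong\PP^1$. So $\cL\cong\cO_{\PP^1}(r)$ for some integer $r$, and
the Hilbert polynomial of $Y$ is
\begin{equation}\label{hp}
\chi(\cO_X(\ell))+\chi(\cL(\ell))=2d\ell+r+2 .
\end{equation}
With $M=I_X/I_Y$ we have the exact sequence
\begin{equation}\label{seq}
0\leftarrow R(X)\leftarrow R(Y)\leftarrow M\leftarrow0 .
\end{equation}
Taking sections in $0\to\sI_Y\to\sI_X\to\cL$ gives inclusions
\[
M_\ell\subset H^0(\cL(\ell))=B_{d\ell+r},
\]
under which $R$ acts on $M$ through multiplication by $R(X)\subset B$.

\begin{lemma}\label{exist}
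For every $e\ge1$ there is a double structure on $X$ which lies in no
hyperplane of $\PP^{d+e}$ and has $r=e-d-1$.
\end{lemma}
Proof. Put $r=e-d-1$ and let $J$ be the kernel of the homomorphism
\[
\varphi:R\to B[\varepsilon]/(\varepsilon^2),\qquad
x_i\mapsto s^{d-i}t^i,\quad y_j\mapsto\varepsilon\,s^{e-1-j}t^j .
\]
If $\varepsilon$ is given degree $-r$, the variables go to distinct monomials
of degree $d$. So $J$ is homogeneous and contains no linear form. It is
saturated, because $\varphi(x_0)=s^d$ is not a zero divisor. For $\ell\ge1$ we
have $\varphi(R_\ell)=B_{d\ell}\oplus\varepsilon B_{d\ell+r}$, while
$I_X=\varphi^{-1}(\varepsilon B)$. Hence
$(I_X/J)_\ell=\varepsilon B_{d\ell+r}$, and the scheme $Y$ defined by $J$ fits
into an exact sequence $0\to\cO_{\PP^1}(r)\to\cO_Y\to\cO_X\to0$. It is
therefore a double structure as required. \qed

\section{Double curves with linear syzygies in $\PP^{d+e}$}

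\begin{theorem}\label{main}
Let $X\subset\PP^d\subset\PP^n$, $n=d+e$, be a rational normal curve of degree
$d$. For a double structure $Y$ on $X$ write $\cL\cong\cO_{\PP^1}(r)$.

{\rm(i)} $Y$ has linear syzygies if and only if it lies in no hyperplane and
$r=e-d-1\ge-1$. Such a $Y$ exists if and only if $e\ge d$.

{\rm(ii)} If $Y$ has linear syzygies, its Betti numbers are
\[
b_i=i\binom{n}{i+1}+(e-d)\binom{n-1}{i-1},\qquad 1\le i\le n .
\]

{\rm(iii)} Arithmetically Cohen--Macaulay double structures with linear
syzygies exist if and only if $e=d$. They are exactly the double structures
with $\cL\cong\cO_{\PP^1}(-1)$ which lie in no hyperplane of $\PP^{2d}$. Their
minimal resolution has the same shape as that of a rational normal curve of
degree $2d$:
\[
0\leftarrow R(Y)\leftarrow R\leftarrow R(-2)^{\binom{2d}{2}}\leftarrow
R(-3)^{2\binom{2d}{3}}\leftarrow\dots\leftarrow R(-2d)^{2d-1}\leftarrow0 .
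\]
\end{theorem}
Proof. \emph{Step 1. Necessity and the Betti numbers.}
Suppose that $Y$ has the resolution (\ref{res}). Then $I_Y$ contains no linear
form, and the Hilbert series of $R(Y)$ is $K(z)/(1-z)^{n+1}$, where
$K(z)=1+\sum_{i=1}^n(-1)^ib_iz^{i+1}$. As $Y$ is a curve, this series has a
pole of order two at $z=1$. So $K(z)$ is $(1-z)^{n-1}$ times a polynomial of
degree at most two. The coefficients of $1$, $z$ and $z^{n+1}$ in $K(z)$
determine this polynomial:
\begin{equation}\label{K}
K(z)=(1-z)^{n-1}\bigl(1+(n-1)z-b_nz^2\bigr).
\end{equation}
Dividing by $(1-z)^{n+1}$ and expanding, we find
\[
\dim R(Y)_\ell=(n-b_n)\ell+1+b_n\qquad(\ell\ge1).
\]
Comparison with (\ref{hp}) gives
\[
e-d=r+1=b_n\ge0 ,
\]
which proves that the conditions in (i) are necessary. The coefficient of
$z^{i+1}$ in (\ref{K}) now gives
\[
b_i=(n-1)\binom{n-1}{i}-\binom{n-1}{i+1}+(e-d)\binom{n-1}{i-1}.
\]
The first two terms add up to
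$n\binom{n-1}{i}-\binom{n}{i+1}=i\binom{n}{i+1}$, and (ii) follows.

\medskip\noindent
\emph{Step 2. Sufficiency.}
Suppose that $Y$ lies in no hyperplane and that $r=e-d-1\ge-1$. Then
$M_1=(I_X)_1$ has dimension $e$, so it is all of $B_{d+r}=B_{e-1}\ne0$.
Multiplying by $R(X)_{\ell-1}=B_{d(\ell-1)}$, we get $M_\ell=B_{d\ell+r}$ for
all $\ell\ge1$.

Let $N$ be either $R(X)$ or $M$. In both cases $N_\ell=B_{d\ell+c}$ for
$\ell\ge1$, with a constant $c\ge-1$, and $x_0,x_d$ act on $N$ as $s^d,t^d$.
For $j\ge2$ put $m=dj+c\ge2d-1$. The sequence
\[
0\leftarrow B_m\xleftarrow{\ (s^d\ \ t^d)\ }B_{m-d}\oplus B_{m-d}
\xleftarrow{\ \binom{-t^d}{s^d}\ }B_{m-2d}\leftarrow0
\]
is exact, because $s^d$ and $t^d$ are coprime and every monomial of degree $m$
is divisible by one of them. For $j\ge3$ this sequence is the Koszul complex
of $x_0,x_d$ on $N$ in degree $j$. For $j=2$ its surjection is the Koszul map
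$N_1\oplus N_1\to N_2$. Hence $H_i(x_0,x_d;N)_j=0$ whenever $j\ge i+2$.

By Lemma \ref{koszul} and the long exact sequence of $\Tor$ for (\ref{seq}),
the $i$-th module in the minimal resolution of $R(Y)$ is generated in degrees
$\le i+1$. Since $I_Y$ contains no linear form, minimality forces these
degrees to be $\ge i+1$ for $i\ge1$. So $Y$ has linear syzygies.

\medskip
For $e\ge d$, Lemma \ref{exist} provides a curve to which Step 2 applies, and
this completes (i). Finally, a curve with linear syzygies is arithmetically
Cohen--Macaulay exactly when $b_n=e-d$ vanishes. So (iii) is the case $e=d$ of
(i) and (ii). \qed

\begin{remark}\rm
For $r=e-d-1$, the map $H^0(\sI_X(1))\to H^0(\cL(1))$ has kernel $(I_Y)_1$,
and its source and target both have dimension $e$. So $Y$ lies in no
hyperplane exactly when this map is an isomorphism. For $e=d$ this is the
description of the curves found in \cite{M}.
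\end{remark}

\begin{example}\label{ex}\rm
For $d=e=2$ the theorem gives $b_1=6$, so the curve of Lemma \ref{exist} has
the ideal
\[
(x_0x_2-x_1^2,\ x_0y_1-x_1y_0,\ x_1y_1-x_2y_0,\ y_0^2,\ y_0y_1,\ y_1^2).
\]
This is the double conic of \cite{M}. For $d=1$, $e=2$ we get instead the
double line in $\PP^3$ with ideal
$(x_0y_1-x_1y_0,\ y_0^2,\ y_0y_1,\ y_1^2)$ and resolution
\[
0\leftarrow R(Y)\leftarrow R\leftarrow R(-2)^4\leftarrow R(-3)^4
\leftarrow R(-4)\leftarrow0 .
\]
It has linear syzygies, although $e\ne d$ and $\cL\cong\cO_{\PP^1}$. Thus the
words ``arithmetically Cohen--Macaulay'' cannot be omitted from (iii).
\end{example}

\begin{remark}\label{gap}\rm
In \cite{M} the arithmetically Cohen--Macaulay property is deduced by analogy
with Lemma 3 of that paper, which treats $e=0$. The proof of that lemma uses
the isomorphism $H^1(\sI_Y(1))\cong H^0(\cL(1))$. This rests on
$H^0(\sI_X(1))=0$, which fails for $e>0$. The lemma itself is correct, and is
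the case $e=0$ of (i).
\end{remark}

\begin{thebibliography}{99}
\bibitem{BE} D. Bayer, D. Eisenbud, \emph{Ribbons and their canonical
embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.
\bibitem{CK} D. T. Cuong, S. Kwak, \emph{The reduction number and degree bound
of projective subschemes}, arXiv:1811.08386.
\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.
\bibitem{EG} D. Eisenbud, S. Goto, \emph{Linear free resolutions and minimal
multiplicity}, J. Algebra 88 (1984), 89--133.
\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek, S. Popescu, \emph{Small
schemes and varieties of minimal degree}, arXiv:math/0404517.
\bibitem{F} D. Ferrand, \emph{Courbes gauches et fibr\'es de rang 2},
C. R. Acad. Sci. Paris S\'er. A 281 (1975), 345--347.
\bibitem{HK} J. Herzog, M. K\"uhl, \emph{On the Betti numbers of finite pure
and linear resolutions}, Comm. Algebra 12 (1984), 1627--1646.
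\bibitem{LP} W. Lee, E. Park, \emph{On curves lying on a rational normal
surface scroll}, arXiv:1808.03038.
\bibitem{M} N. Manolache, \emph{Double rational normal curves with linear
syzygies}, arXiv:math/0008082. Our references are to this preprint version.
\bibitem{NNS} U. Nagel, R. Notari, M. L. Spreafico, \emph{The Hilbert scheme
of degree two curves and certain ropes}, arXiv:math/0311537.
\bibitem{NOS} R. Notari, I. Ojeda, M. L. Spreafico, \emph{Doubling rational
normal curves}, arXiv:0812.2578.
\end{thebibliography}
\end{document}
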